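\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=15cm,textheight=21cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\mf}[1]{\mathbf{#1}}
\newcommand{\pa}{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Coron's problem for systems with one hole]{Coron's problem for elliptic systems in dimension three: one hole is enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

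\begin{abstract}
We study the critical system
\[
-\Delta u_i=\mu_iu_i^5+\sum_{j\ne i}\beta_{ij}u_j^3u_i^2\quad\text{in }\Omega_\eps,\qquad u_i=0\quad\text{on }\pa\Omega_\eps,\qquad i=1,\dots,m,
\]
in a domain $\Omega_\eps\subset\R^3$ with a single small hole. We prove that it has a positive non-synchronized solution for every $m\ge2$ and for all nonzero symmetric couplings, whatever their signs and sizes. No symmetry of the domain or of the hole is assumed. The solution consists of a tower of bubbles centered at the hole, held by competitive couplings, and of a chain of nested bubbles off the center, held by cooperative couplings. A Ramsey-type lemma shows that every sign pattern can be arranged in this way. In annuli and in solid tori of revolution we obtain a positive solution also when some couplings vanish.
\end{abstract}

\maketitle

\section{Introduction}

The elliptic system
\begin{equation}\label{general}
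\begin{cases}
-\Delta u_i=\mu_iu_i^p+\sum_{j\ne i}\beta_{ij}u_j^{\frac{p+1}2}u_i^{\frac{p-1}2}&\text{in }\Omega\subset\R^N,\\
u_i=0&\text{on }\pa\Omega,
\end{cases}\qquad i=1,\dots,m,
\end{equation}
with $\mu_i>0$ and $\beta_{ij}=\beta_{ji}$, is a stationary form of the coupled Schr\"odinger equations that model optical beams and mixtures of condensates. Two components \emph{cooperate} if $\beta_{ij}>0$ and \emph{compete} if $\beta_{ij}<0$. Setting some components equal to zero gives a smaller system of the same type, so the basic problem is to find \emph{positive solutions}, that is, solutions with $u_i>0$ for every $i$. We are concerned with the critical exponent $p=(N+2)/(N-2)$.

For a single equation, Pohozaev's identity excludes positive solutions in star-shaped domains. Coron \cite{Co} showed that one small hole restores solvability, and Bahri and Coron \cite{BaCo} proved that nontrivial $\mathbb Z_2$-homology suffices. These theorems carry over to \eqref{general} when the couplings allow \emph{synchronized} solutions $u_i=c_iu$; see \cite{PePeWa,ClFa}. For an open set of couplings they do not. For instance, put $\beta_{ii}=\mu_i$. A positive synchronized solution gives $\sum_j\beta_{ij}c_j^{(p+1)/2}>0$ for every $i$, which is impossible if $\beta_{1j}+\beta_{2j}<0$ for every $j$.

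Pistoia and Soave \cite{PiSo} constructed non-synchronized solutions for $N=3,4$ by assigning a different small hole to each component, or to each synchronized group. For $N=3$ their theorem covers all couplings, but it then needs $m$ holes. Pistoia, Soave and Tavares \cite{PiSoTa} asked what happens with only one hole. They found towers of bubbles when $N=4$, all couplings equal the same negative number, and the domain is symmetric about the hole. Gao, Guo and Zhang \cite{GaGuZh} treated two competing components in a domain with two holes for $N\ge5$. Symmetric domains are studied in \cite{ClFa,ClSz}. Mixed cooperation and competition has been considered in related critical problems, for example in \cite{TaYo,DoPi,ClPi}, under conditions on the block structure or on the size of the couplings.

In this paper we show that in dimension three one hole is enough, for any number of components and any pattern of cooperation and competition. Let $\Omega\subset\R^3$ be a smooth bounded domain with $0\in\Omega$. Let $K$ be the closure of a nonempty smooth bounded open set, with $\R^3\setminus K$ connected. We put $\Omega_\eps:=\Omega\setminus\eps K$ and consider
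\begin{equation}\label{system}
\begin{cases}
-\Delta u_i=\mu_iu_i^5+\sum_{j\ne i}\beta_{ij}u_j^3u_i^2&\text{in }\Omega_\eps,\\
u_i=0&\text{on }\pa\Omega_\eps,
\end{cases}\qquad i=1,\dots,m.
\end{equation}

\begin{theorem}\label{thm1}
Let $m\ge2$, $\mu_i>0$, and $\beta_{ij}=\beta_{ji}\in\R\setminus\{0\}$ for $i\ne j$. There exists $\bar\eps>0$ such that, for every $\eps\in(0,\bar\eps)$, problem \eqref{system} has a positive solution in which no two components are proportional. If all the couplings have the same sign, there are at least $m!$ such solutions.
\end{theorem}

To describe the solutions, for $z=(\xi,\delta)\in\R^4_+:=\R^3\times(0,\infty)$ let
\[
U_z(x):=\alpha\Big(\frac{\delta}{\delta^2+|x-\xi|^2}\Big)^{1/2},\qquad\alpha:=3^{1/4},
\]
be the standard bubble, which solves $-\Delta U=U^5$ in $\R^3$. Let $PU_z$ be its projection onto $H^1_0(\Omega_\eps)$. We call an ordering of the components \emph{admissible} if, for some $r\in\{1,\dots,m\}$,
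\begin{equation}\label{order}
\beta_{i,i+1}<0\quad\text{for }1\le i<r,\qquad\qquad\beta_{i,i+1}>0\quad\text{for }r\le i<m.
\end{equation}
An observation of Gerencs\'er and Gy\'arf\'as \cite{GeGy} on two-colored complete graphs shows that an admissible ordering always exists. Theorem \ref{thm1} is therefore a consequence of the next result.

\begin{theorem}\label{thm2}
Under the assumptions of Theorem \ref{thm1}, suppose that \eqref{order} holds. For every small $\eps>0$, problem \eqref{system} has a positive solution
\[
u_i=\mu_i^{-1/4}\big(PU_{z_i}+\phi_i\big),\qquad z_i=(\xi_i,\delta_i),
\]
with the following behavior as $\eps\to0$.
\begin{enumerate}
\item[(i)] $\sup|\phi_i|/U_{z_i}\to0$ for all $i$, and $\int U_{z_i}^3U_{z_j}^3\to0$ for $i\ne j$.
\item[(ii)] For $i\le r$ we have $\xi_i=o(\delta_i)$ and
$\delta_i\asymp|\log\eps|\,\big(\eps/|\log\eps|^2\big)^{\frac{2i+1}{2r+4}}$.
\item[(iii)] For $j>r$ we have $\xi_j\to0$ and $\delta_j=o(|\xi_j|)$. If moreover $j<m$, then $\delta_{j+1}=o(\delta_j)$ and $|\xi_{j+1}-\xi_j|=O(\delta_j)$.
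\end{enumerate}
\end{theorem}

Thus the first $r$ components form a tower around the hole. The others form a chain away from its center, and each bubble of the chain after the first sits inside the preceding one.

Our last result allows vanishing couplings, at the price of symmetry. It shows that in dimension three there is no algebraic obstruction to the existence of positive solutions.

\begin{theorem}\label{thm3}
Let $\mathcal A\subset\R^3$ be an annulus, or a smooth bounded domain of revolution whose closure does not meet the axis. For all $\mu_i>0$ and all $\beta_{ij}=\beta_{ji}\in\R$, the system in \eqref{system} has a positive solution in $\mathcal A$.
\end{theorem}

\begin{remark}
The mechanism behind the chain is the following. A bubble of scale $\delta$ pays an energy of order $\delta$ for the boundary condition. Inside a larger bubble with which it cooperates, it gains an energy of order $\delta^{3/2}|\log\delta|$. The difference has a maximum in $\delta$, and the height of this maximum has a minimum with respect to the position. No topology is used here. For two cooperating components this gives $\delta_1\asymp|\xi_2|\asymp\eps^{1/2}$ and $\delta_2\asymp\eps^{3/2}|\log\eps|^{-2}$. In particular, even purely cooperative systems have non-synchronized, non-radial positive solutions in a round annulus with a small hole.
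\end{remark}

\begin{remark}
Theorems \ref{thm1} and \ref{thm3} have no analogue for $N=4$. In that case, for $m=2$, every solution satisfies
\[
\int u_1u_2\big[(\mu_1-\beta_{12})u_1^2+(\beta_{12}-\mu_2)u_2^2\big]=0.
\]
Hence no domain carries a positive solution when $\mu_2<\beta_{12}<\mu_1$.
\end{remark}

\begin{remark}
We use a Lyapunov--Schmidt reduction, as in \cite{PiSo,PiSoTa}. The tower follows the pattern of \cite{GeMuPi,PiSoTa}, and a three-dimensional version of the competitive tower was anticipated in \cite{PiSoTa}. Terms of orders $\delta$ and $\delta^{3/2}|\log\delta|$, with signs opposite to ours, were balanced by Fern\'andez, Medina and Pistoia \cite{FeMePi} for competitive systems. Separating the contributions of different scales is a familiar device for towers; see \cite{IaVa}. The new ingredients are the cooperative chain, its combination with the tower through \eqref{order}, and the way the energy is expanded. We work in norms that give pointwise relative errors, switch the couplings on one component at a time, and obtain derivative bounds from holomorphic dependence on the parameters.
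\end{remark}

\begin{remark}
Two questions are not settled here. The hole must be small, so we do not prove the Bahri--Coron theorem for competitive systems proposed in \cite{ClFa,PiSoTa}. We also do not know whether Theorem \ref{thm1} holds for arbitrary patterns of vanishing couplings. The proof of Theorem \ref{thm2} needs only the couplings in \eqref{order}, and $\beta_{i,r+1}$ for $i\le r$, to be nonzero.
\end{remark}

\subsection*{Structure of the paper}
Theorem \ref{thm2} is proved in Sections \ref{sec:scheme}--\ref{sec:reduced}. Section \ref{sec:scheme} sets up the reduction, Section \ref{sec:proj} solves the infinite-dimensional part, and Section \ref{sec:reduced} finds a critical point of the reduced energy. Theorems \ref{thm1} and \ref{thm3} are proved in Sections \ref{sec:thm1} and \ref{sec:thm3}. The estimates on bubbles are collected in Appendix \ref{app}.

\subsection*{Notation and preliminary results}
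Functions in $H^1_0(\Omega_\eps)$ are extended by zero, and integrals without a domain are over $\R^3$. The positive constants $c,C$ do not depend on $\eps$ or on the bubbles, and $a\asymp b$ means $cb\le a\le Cb$.

Let $\G_0$ be the Newtonian potential and $\G$ the Dirichlet Green operator of $\Omega_\eps$. Both $\G$ and $\G_0-\G$ have nonnegative kernels. We have $U_z=\G_0(U_z^5)$ and $PU_z=\G(U_z^5)$. Define
\[
h_z:=1-\frac{PU_z}{U_z}\in[0,1],\qquad\Phi(z):=\int U_z^6h_z,\qquad\Psi(z,z'):=\int U_z^3U_{z'}^3,
\]
\[
D(z,z'):=\frac{\delta^2+\delta'^2+|\xi-\xi'|^2}{\delta\delta'},\qquad\|f\|_{s,z}:=\|f/U_z\|_{L^s(U_z^6dx)}\quad(1\le s\le\infty).
\]
We write $|z|^2=|\xi|^2+\delta^2$. For a nonzero vector $\zeta$ in $\R^3$ or $\R^4$ we set
\[
R(\zeta):=A+B\eps/|\zeta|^2,
\]
where $A,B>0$ are the constants of Lemma \ref{lemA3}.

Let $Z_{z,1},\dots,Z_{z,4}$ be the partial derivatives of $U_z$ with respect to the four coordinates of $z$, multiplied by $\delta$. Then $|Z_{z,a}|\le CU_z$ and $\int U_z^5Z_{z,a}=0$. The matrix $(\int U_z^4Z_{z,a}Z_{z,a'})$ is positive definite and independent of $z$. By \cite[Lemma A.1]{BiEg}, the $Z_{z,a}$ span the solutions in $\mathcal D^{1,2}(\R^3)$ of $-\Delta\phi=5U_z^4\phi$.

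When several bubbles are present we use the abbreviations $U_i$, $Z_{ia}$, $h_i$, $\Phi_i$, $\Psi_{ij}$ and $D_{ij}$.

\section{Proof of Theorem \ref{thm2}: the reduction scheme}\label{sec:scheme}

Set $u_i=\mu_i^{-1/4}v_i$, $\kappa_i:=\mu_i^{-1/2}$ and $b_{ij}:=\beta_{ij}(\mu_i\mu_j)^{-3/4}$. Then \eqref{system} becomes
\begin{equation}\label{sysv}
-\Delta v_i=v_i^5+\kappa_i^{-1}\sum_{j\ne i}b_{ij}v_j^3v_i^2,\qquad v_i\in H^1_0(\Omega_\eps),
\end{equation}
whose energy is
\[
J_b(\mf v):=\sum_i\kappa_i\int\Big(\frac12\nabla v_i\cdot\nabla v_i-\frac16v_i^6\Big)-\frac13\sum_{i<j}b_{ij}\int v_i^3v_j^3 .
\]
The bubbles will be chosen in the open set
\[
\cD_\eta:=\Big\{\mf z\in(\R^4_+)^m:\ |z_i|+\frac{\eps}{|z_i|}<\eta\ \text{ for all }i,\quad D_{ij}>\frac1\eta\ \text{ for }i\ne j\Big\},
\]
with $\eta$ small. By Lemmas \ref{lemA2} and \ref{lemA3}, the quantity
\[
\mathfrak e(\mf z):=\sum_i\Phi_i^{7/10}+\sum_{i<j}\Psi_{ij}^{1/7}
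\]
tends to zero uniformly on $\cD_\eta$ as $\eta\to0$.

Given $\mf z$, we first look for $v_i=PU_i+\phi_i$ and $c_i=(c_{ia})_{a=1}^4$ such that
\begin{equation}\label{proj}
v_i=\G\Big(v_i^5+\kappa_i^{-1}\sum_{j\ne i}b'_{ij}v_j^3v_i^2+\sum_ac_{ia}U_i^4Z_{ia}\Big),\qquad\int U_i^4Z_{ia}v_i=0 .
\end{equation}
Here $b'$ is any symmetric array with $|b'_{ij}|<|b_{ij}|+1$. Afterwards we take $b'=b$ and choose $\mf z$ so that all the $c_{ia}$ vanish.

It is useful to allow complex parameters. For real $\mf z^0$, let $\cP(\mf z^0)\subset\C^{4m}$ be the polydisc on which each coordinate of $z_i-z_i^0$ has modulus less than $\rho\delta_i^0$. The small constant $\rho$ is fixed in Lemma \ref{lem:linear}. Reading $|x-\xi|^2$ as the polynomial $(x-\xi)\cdot(x-\xi)$, we extend $U_z$ and $Z_{z,a}$ holomorphically, and
\begin{equation}\label{complex}
|U_z-U_{z^0}|+|Z_{z,a}-Z_{z^0,a}|\le C\rho\,U_{z^0}.
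\end{equation}
The identities $U_z=\G_0(U_z^5)$, $\int U_z^6=\int U_{z^0}^6$ and $\int U_z^5Z_{z,a}=0$ persist by analytic continuation. With $PU_z:=\G(U_z^5)$ it follows that
\begin{equation}\label{complex2}
|U_z-PU_z|=|(\G_0-\G)(U_z^5)|\le CU_{z^0}h_{z^0}.
\end{equation}

\section{The projected equations}\label{sec:proj}

For $s=2,\infty$, let $E_s(z^0)$ be the space of pairs $(\phi,c)$, with $\phi$ a complex function on $\R^3$ and $c\in\C^4$, normed by $\|\phi\|_{s,z^0}+|c|$. The goal of this section is the following statement.

\begin{proposition}\label{prop:proj}
There exist $\eta_0,\rho_1,C>0$ with the following property. If $\mf z^0\in\cD_{\eta_0}$ and $\mf z\in\cP(\mf z^0)$, then \eqref{proj} has a unique solution with $\|(\phi_i,c_i)\|_{E_\infty(z_i^0)}\le\rho_1$ for all $i$. This solution satisfies
\begin{equation}\label{phibound}
\|(\phi_i,c_i)\|_{E_\infty(z_i^0)}\le C\mathfrak e(\mf z^0).
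\end{equation}
If $b'=0$, the right-hand side can be replaced by $C\Phi(z_i^0)^{7/10}$. The map $(\mf z,b')\mapsto\mf v\in H^1_0(\Omega_\eps)^m$ is holomorphic, and it is real for real data.
\end{proposition}

\subsection{Study of the linear part}
Define
\[
\cL_z(\phi,c):=\Big(\phi-\G\big(5U_z^4\phi+\textstyle\sum_ac_aU_z^4Z_{z,a}\big),\ \big(\int U_z^4Z_{z,a}\phi\big)_a\Big).
\]

\begin{lemma}\label{lem:linear}
If $\rho$ and $\Phi(z^0)$ are small enough, then $\cL_z$ is invertible on $E_\infty(z^0)$, with uniformly bounded inverse, for all $z$ in the polydisc around $z^0$.
\end{lemma}

\begin{proof}
By \eqref{complex} and Lemma \ref{lemA1}(a), $\|\cL_z-\cL_{z^0}\|\le C\rho$. So it suffices to treat $z=z^0$, and we drop $z$ from the notation.

Let $\cL^0$ be defined like $\cL$, with $\G_0$ in place of $\G$. By Lemma \ref{lemA1}(a), $\cL^0$ is a compact perturbation of the identity on both $E_2$ and $E_\infty$. Suppose $\cL^0(\phi,c)=0$. Then $|\phi|\le CU$, $\phi\in\mathcal D^{1,2}(\R^3)$, and
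\[
-\Delta\phi-5U^4\phi=\sum_ac_aU^4Z_a.
\]
Testing with the $Z_a$ gives $c=0$. Hence $\phi$ is a combination of the $Z_a$, and the constraints give $\phi=0$. Thus $\cL^0$ is invertible on both spaces. By translation and dilation, the norms of the inverses do not depend on $z$.

Put $T:=(\cL^0)^{-1}(\cL-\cL^0)$. We have
\[
(\cL-\cL^0)(\phi,c)=\Big((\G_0-\G)\big(5U^4\phi+\textstyle\sum_ac_aU^4Z_a\big),\,0\Big).
\]
The first entry is bounded pointwise by $C\|(\phi,c)\|_{E_\infty}Uh$, and also by $C\|(\phi,c)\|_{E_2}U$. Lemma \ref{lemA1}(b) then yields
\[
\|T\|_{E_\infty\to E_2}\le C\Phi^{7/10},\qquad\|T\|_{E_2\to E_\infty}\le C .
\]
On $E_\infty$ we therefore have $\|T\|\le C$ and $\|T^2\|\le C\Phi^{7/10}$. For small $\Phi$, the operator $1+T$ has the bounded inverse $(1-T)(1-T^2)^{-1}$. Since $\cL=\cL^0(1+T)$, the lemma follows.
\end{proof}

\subsection{The nonlinear problem}

\begin{proof}[Proof of Proposition \ref{prop:proj}]
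Problem \eqref{proj} is equivalent to
\[
\cL_{z_i}(\phi_i,c_i)=\Big(\G\big(v_i^5-U_i^5-5U_i^4\phi_i+\kappa_i^{-1}\textstyle\sum_{j\ne i}b'_{ij}v_j^3v_i^2\big),\ \big(\int U_i^4Z_{ia}(U_i-PU_i)\big)_a\Big).
\]
Let a superscript $0$ denote evaluation at $\mf z^0$. On the ball of radius $\rho_1\le1$, \eqref{complex} and \eqref{complex2} give
\[
|v_i|\le CU_i^0,\qquad|v_i^4-U_i^4|\le C(U_i^0)^4(h_i^0+\rho_1),\qquad|(PU_i)^5-U_i^5|\le C(U_i^0)^5h_i^0 .
\]
By Lemma \ref{lemA1}, the right-hand side of the equation has norm at most $C\mathfrak e(\mf z^0)$ at $\phi=0$. Its Lipschitz constant on the ball is at most $C(\rho_1+\mathfrak e(\mf z^0))$. Choose first $\rho_1$ and then $\eta_0$ small. By Lemma \ref{lem:linear}, the contraction principle gives existence, uniqueness and \eqref{phibound}. If $b'=0$, the equations decouple and the terms $\Psi_{ij}$ do not appear.

The fixed point is a uniform limit of iterates that are holomorphic in $(\mf z,b')$, and these iterates are real for real data. Finally, the argument of $\G$ in \eqref{proj} is holomorphic with values in $L^\infty(\Omega_\eps)$, so $\mf v$ is holomorphic with values in $H^1_0(\Omega_\eps)^m$.
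\end{proof}

After decreasing $\eta_0$, uniqueness and \eqref{phibound} show that the solution at a real point does not depend on the center $\mf z^0$. We thus obtain a smooth map $\mf v(\mf z,b')$ on $\cD_{\eta_0}$.

\section{The reduced problem}\label{sec:reduced}

Let $F(\mf z,b'):=J_{b'}(\mf v(\mf z,b'))$ and $F(\mf z):=F(\mf z,b)$. By \eqref{proj},
\begin{equation}\label{dJ}
J_{b'}'(\mf v)[\boldsymbol\varphi]=\sum_{i,a}\kappa_ic_{ia}\int U_i^4Z_{ia}\varphi_i\qquad\text{for all }\boldsymbol\varphi\in H^1_0(\Omega_\eps)^m.
\end{equation}

\begin{lemma}\label{lem:works}
If $\eta$ is small and $\mf z\in\cD_\eta$ is a critical point of $F$, then $\mf v(\mf z,b)$ is a positive solution of \eqref{sysv}.
\end{lemma}

\begin{proof}
Let $\pa$ be $\delta_i$ times the derivative with respect to the coordinate $a'$ of $z_i$. We differentiate the constraints in \eqref{proj}. For $j\ne i$ this gives $\int U_j^4Z_{ja}\pa v_j=0$. For $j=i$ it gives, as $\eta\to0$,
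\[
\int U_i^4Z_{ia}\pa v_i=-\int\pa(U_i^4Z_{ia})v_i=-\int\pa(U_i^4Z_{ia})U_i+o(1)=\int U_i^4Z_{ia}Z_{ia'}+o(1).
\]
Here we used $|\pa(U_i^4Z_{ia})|\le CU_i^5$, the bound \eqref{phibound}, and the derivative of the identity $\int U_i^5Z_{ia}=0$. The resulting matrix is invertible. Hence $\nabla F=0$ and \eqref{dJ} imply $c_i=0$ for all $i$.

Since $PU_i\ge0$, we have $\|v_i^-\|_{L^6}\le\|\phi_i\|_{L^6}=o(1)$. Testing \eqref{sysv} with $v_i^-$ gives
\[
c\|v_i^-\|_{L^6}^2\le\int|\nabla v_i^-|^2\le C\|v_i^-\|_{L^6}^3,
\]
so $v_i\ge0$. Moreover $v_i\not\equiv0$, and $v_i$ solves a linear equation $-\Delta v_i=V(x)v_i$ with bounded $V$ in the connected set $\Omega_\eps$. The strong maximum principle gives $v_i>0$.
\end{proof}

\subsection{Expansion of the energy}
The bubbles will contribute at very different orders. We therefore need an expansion in which each of them has its own error term. Put $S:=\frac13\int U_z^6$, $c_0:=4\pi\sqrt3$ and
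\[
W_j:=\delta_jR(z_j)+\sum_{i<j}D_{ij}^{-3/2}\log D_{ij}.
\]

\begin{proposition}\label{prop:exp}
We have $F(\mf z)=S\sum_j\kappa_j+\sum_jF_j(z_1,\dots,z_j)$, where
\begin{equation}\label{Fj}
F_j=\kappa_j\delta_jR(z_j)-c_0\sum_{i<j}b_{ij}D_{ij}^{-3/2}\log D_{ij}+o(W_j)
\end{equation}
uniformly on $\cD_\eta$ as $\eta\to0$. The derivatives of $F_j$ of order at most three are bounded by $CW_j$, provided each derivative with respect to a coordinate of $z_i$ is multiplied by $\delta_i$.
\end{proposition}

\begin{proof}
We work on a polydisc $\cP(\mf z^0)$.

\smallskip\noindent\textbf{Step 1)} Let $b'=0$. We consider one component and drop its index. Put $e:=v-U$, $k:=U-PU$ and $\Phi^0:=\Phi(z^0)$. By \eqref{complex2}, Proposition \ref{prop:proj} and Lemma \ref{lemA1}(b),
\[
|e|\le CU_{z^0},\qquad\int U_{z^0}^4(|e|^2+|k|^2)\le C(\Phi^0)^{7/5},\qquad|c|\le C(\Phi^0)^{7/10}.
\]
Testing \eqref{proj} with $v$ gives $\int\nabla v\cdot\nabla v=\int v^6$. Hence the energy of this component, divided by $\kappa$, is
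\[
\Theta(z):=\frac13\int v^6=S+2\int U^5e+O\big((\Phi^0)^{7/5}\big).
\]
Testing with $PU$ gives $\int U^5v=\int(v^5+\sum_ac_aU^4Z_a)(U-k)$, that is,
\[
\int U^6+\int U^5e=\int U^6+5\int U^5e-\int U^5k+O\big((\Phi^0)^{7/5}\big).
\]
Therefore
\begin{equation}\label{Theta}
\Theta(z)=S+\frac12\int U_z^5(U_z-PU_z)+O\big((\Phi^0)^{7/5}\big).
\end{equation}
In particular $|\Theta-S|\le C\Phi^0$ on the polydisc, and $\Theta(z^0)-S=(\frac12+o(1))\Phi^0$.

\smallskip\noindent\textbf{Step 2)} The constraints in \eqref{proj} do not involve $b'$. Hence \eqref{dJ} gives
\[
\frac{\pa F}{\pa b'_{ij}}=-\frac13\int v_i^3v_j^3\qquad(i<j).
\]
For $2\le j\le m$ and $\tau\in[0,1]$, let $b^{j,\tau}$ be the symmetric array whose entry $(i,l)$, with $i<l$, equals $b_{il}$ if $l<j$, equals $\tau b_{il}$ if $l=j$, and vanishes if $l>j$. These segments join $0$ to $b$. Integrating along them, we obtain the stated decomposition with
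\[
F_j:=\kappa_j(\Theta(z_j)-S)-\frac13\sum_{i<j}b_{ij}\int_0^1\Big(\int v_i^3v_j^3\Big)\Big|_{b'=b^{j,\tau}}\,d\tau .
\]
For $b'=b^{j,\tau}$ the first $j$ equations do not involve the others. By uniqueness, $F_j$ depends only on $z_1,\dots,z_j$.

On the polydisc we have $|v_i|\le CU_{z_i^0}$. Together with Step 1 and Lemmas \ref{lemA2} and \ref{lemA3}, this gives $|F_j|\le CW_j(\mf z^0)$. Cauchy's inequalities yield the bounds on the derivatives.

At the real point $\mf z^0$ we have $|v_i-U_i|\le U_i(h_i+o(1))$. Hence $\int v_i^3v_j^3=(1+o(1))\Psi_{ij}$, by \eqref{hsmall}. Now \eqref{Fj} follows from \eqref{Theta} and Lemmas \ref{lemA2} and \ref{lemA3}.
\end{proof}

The function $F_j$ is also the $j$-th term for the system formed by the first $j$ components. Its estimates therefore hold whenever $z_1,\dots,z_j$ satisfy the conditions that define $\cD_\eta$.

From now on \eqref{order} is in force, and $o(1)$ refers to $\eps\to0$.

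\subsection{The tower}
Set
\[
L:=|\log\eps|,\qquad q:=(\eps/L^2)^{\frac1{r+2}},\qquad w:=Lq^{3/2},
\]
so that $\eps=w^2q^{r-1}$. For $i\le r$ we take
\begin{equation}\label{tower}
\delta_i=wq^{i-1}e^{t_i},\qquad\xi_i=\delta_iy_i,\qquad t_i\in\R,\quad y_i\in\R^3.
\end{equation}
Let $(t,y)$ range over a bounded set. Then $\delta_1\asymp w\asymp\eps/\delta_r$, and $D_{ij}\asymp q^{-(j-i)}$ for $i<j\le r$. More precisely,
\[
D_{i,i+1}=(1+o(1))\,q^{-1}e^{t_i-t_{i+1}}(1+|y_i|^2),\qquad\log D_{i,i+1}=(1+o(1))\frac L{r+2}.
\]
In \eqref{Fj}, the interactions of non-consecutive bubbles are $o(w)$. So are $\delta_i$ for $i>1$ and $\eps/\delta_i$ for $i<r$. Thus $W_j\le Cw$ for $j\le r$, and
\begin{equation}\label{core}
F_1+\dots+F_r=w\big(\Gamma(t,y)+o(1)\big),
\end{equation}
where
\[
\Gamma(t,y):=\kappa_1Ae^{t_1}+\frac{c_0}{r+2}\sum_{i<r}\frac{|b_{i,i+1}|\,e^{\frac32(t_{i+1}-t_i)}}{(1+|y_i|^2)^{3/2}}+\frac{\kappa_rBe^{-t_r}}{1+|y_r|^2}.
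\]

The linear forms $t_1$, $t_{i+1}-t_i$ and $-t_r$ span the dual of $\R^r$ and add up to zero. Hence $\Gamma(\cdot,0)$ is strictly convex and coercive. We call $\bar t$ its unique minimizer. On the set where $|y_i|\le1/4$ for all $i$, the Hessian of $\Gamma(t,\cdot)$ is negative definite, and the maximum is at $y=0$. We restrict the parameters to
\begin{equation}\label{corebox}
|t_i-\bar t_i|\le\theta,\qquad|y_i|\le\theta,\qquad i\le r.
\end{equation}
The constant $\theta\in(0,1/4]$ is fixed in the next subsection. If $r=m$, we take $\theta=1/4$ and skip that subsection.

\subsection{The chain}
For $\xi\in\R^3$ and $j>r$ put
\[
\Lambda_i(\xi):=\frac{\delta_i^2+|\xi-\xi_i|^2}{\delta_i},\qquad V_j:=\sum_{i<j}b_{ij}\Lambda_i(\xi_j)^{-3/2},\qquad\cH_j:=\frac{R(\xi_j)}{V_j^{2/3}}\quad(\text{if }V_j>0).
\]
We shall see that the maximum of $F_j$ with respect to $\delta_j$ is essentially proportional to $\cH_j^3$.

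The first bubble of the chain interacts with the whole tower, through couplings of both signs. To locate it, consider the reference tower $t=\bar t$, $y=0$, with scales $\bar\delta_i$. Set
\[
\bar\Lambda_i(\xi):=\bar\delta_i+\frac{|\xi|^2}{\bar\delta_i},\qquad\bar V:=\sum_{i\le r}b_{i,r+1}\bar\Lambda_i^{-3/2},\qquad\lambda:=\Big(\sum_{i\le r}\bar\Lambda_i^{-3/2}\Big)^{-2/3}.
\]
On the open set $\mathcal O:=\{\xi\ne0:\bar V(\xi)>0\}$ let $\bar\cH:=R\,\bar V^{-2/3}$. Finally, let
\[
\omega:=\inf_{\mathcal O}\bar\cH,\qquad\Sigma:=\{\xi\in\mathcal O:\bar\cH(\xi)\le2\omega\}.
\]

\begin{lemma}\label{lem:sigma}
For small $\eps$, the set $\Sigma$ is nonempty and compact, the infimum $\omega$ is attained, and $0<\omega\le Cw$. On $\Sigma$ we have
\[
\bar V\asymp\lambda^{-3/2},\qquad R\lambda\asymp\omega,\qquad c\bar\delta_r\le|\xi|\le C\bar\delta_1,\qquad\lambda\le Cq^{-1/2}|\xi| .
\]
\end{lemma}

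\begin{proof}
Let $I:=\{k\le r:b_{k,r+1}>0\}$. By \eqref{order}, $r\in I$. Let $k\in I$ and $|\xi|=\bar\delta_k$. Then $\bar\Lambda_k=2\bar\delta_k$, while $\bar\Lambda_i\ge c\bar\delta_k/q$ for $i\ne k$. So $\xi\in\mathcal O$, and evaluating $\bar\cH$ at $\xi$ gives
\begin{equation}\label{omega}
\omega\le C\big(A\bar\delta_k+B\eps/\bar\delta_k\big)\le Cw\qquad\text{for every }k\in I.
\end{equation}
Since $\bar\cH\to+\infty$ at $\pa\mathcal O$ and at infinity, the first assertions follow.

Now fix $\xi\in\Sigma$, and choose $k\in I$ with $\bar\Lambda_k(\xi)$ minimal. Then $0<\bar V\le C\bar\Lambda_k^{-3/2}$. Since all $b_{i,r+1}$ are nonzero, the inequality $\bar V>0$ also forces $\bar\Lambda_i\ge c\bar\Lambda_k$ for every $i\le r$. Thus $\lambda\asymp\bar\Lambda_k$. Next,
\begin{equation}\label{RL}
R\bar\Lambda_k=A\bar\delta_k+\frac{B\eps}{\bar\delta_k}+\frac{A|\xi|^2}{\bar\delta_k}+\frac{B\eps\bar\delta_k}{|\xi|^2}\ge c\omega,
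\end{equation}
by \eqref{omega}. On the other hand,
\[
R\bar\Lambda_k=\bar\cH\,\big(\bar V\bar\Lambda_k^{3/2}\big)^{2/3}\le2\omega\big(\bar V\bar\Lambda_k^{3/2}\big)^{2/3}\le C\omega .
\]
Together these give $R\bar\Lambda_k\asymp\omega$ and $\bar V\bar\Lambda_k^{3/2}\asymp1$.

The last two terms in \eqref{RL} are therefore at most $Cw$. Since $w\asymp\bar\delta_1$ and $\eps/w\asymp\bar\delta_r$, we get $c\bar\delta_r\le|\xi|\le C\bar\delta_1$. Consequently some $i\le r$ satisfies $cq^{1/2}\le\bar\delta_i/|\xi|\le Cq^{-1/2}$, and then $\lambda\le\bar\Lambda_i\le Cq^{-1/2}|\xi|$.
\end{proof}

Under \eqref{corebox} we have $\Lambda_i=(1+O(\theta))\bar\Lambda_i$ on $\R^3$, for $i\le r$. If $\xi_{r+1}\in\Sigma$, Lemma \ref{lem:sigma} then gives $V_{r+1}=(1+O(\theta))\bar V(\xi_{r+1})$. We fix $\theta$, independently of $\eps$, so small that $V_{r+1}>0$ and
\begin{equation}\label{theta}
\tfrac34\bar\cH(\xi_{r+1})\le\cH_{r+1}\le\tfrac54\bar\cH(\xi_{r+1})\qquad\text{for }\xi_{r+1}\in\Sigma.
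\end{equation}

We now define the remaining parameters. Starting from $\omega_{r+1}:=\omega$ and $\lambda_r:=\lambda(\xi_{r+1})$, put for $j>r$
\[
\sigma_j:=\Big(\frac{\omega_j}{2|\log\omega_j|}\Big)^2,\qquad w_j:=\omega_j\sigma_j,\qquad\omega_{j+1}:=w_j,\qquad\lambda_j:=\sigma_j\lambda_{j-1}.
\]
The numbers $\omega_j,\sigma_j,w_j$ depend only on $\eps$, and they tend to zero. They satisfy
\begin{equation}\label{weights}
w_{r+1}=o(w),\qquad w_{j+1}=o(w_j),\qquad\sigma_j^{3/2}|\log\sigma_j|=(1+o(1))w_j .
\end{equation}
For $j>r$ we take
\begin{equation}\label{chainbox}
\delta_j=\lambda_js_j,\quad M_j^{-1}\le s_j\le M_j;\qquad\xi_{r+1}\in\Sigma;\qquad|\xi_j-\xi_{j-1}|\le\lambda_{j-1}\ \text{ if }j\ge r+2 .
\end{equation}

\begin{lemma}\label{lem:chain}
The constants $M_j>1$ can be chosen independently of $\eps$ so that the following holds, uniformly under \eqref{corebox} and \eqref{chainbox}. We have $\mf z\in\cD_\eta$ with $\eta=o(1)$. For $j>r$ we have $\delta_j=o(|\xi_j|)$, $W_j\le Cw_j$, and
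\begin{equation}\label{chain}
F_j=w_j\big(p_js_j-g_js_j^{3/2}+o(1)\big),\qquad p_j:=\frac{\kappa_jR(\xi_j)\lambda_{j-1}}{\omega_j},\quad g_j:=c_0V_j\lambda_{j-1}^{3/2}.
\end{equation}
Moreover $p_j\asymp g_j\asymp1$, and $(2p_j/3g_j)^2\in[2/M_j,M_j/2]$. Finally, for $j\ge r+2$,
\begin{equation}\label{Hj}
\cH_j=(1+o(1))\,b_{j-1,j}^{-2/3}R(\xi_{r+1})\Lambda_{j-1}(\xi_j).
\end{equation}
\end{lemma}

\begin{proof}
Let the $M_j$ be arbitrary for the moment. By Lemma \ref{lem:sigma},
\[
\lambda_{r+1}\le Cw^2q^{-1/2}|\xi_{r+1}|=CL^2q^{5/2}|\xi_{r+1}|=o(|\xi_{r+1}|).
\]
Hence, for $j>r$, we have $|\xi_j-\xi_{r+1}|\le2\lambda_{r+1}=o(|\xi_{r+1}|)$ and $\delta_j=o(|\xi_j|)$. It follows that $|z_j|+\eps/|z_j|\le Cw$, and that both $R(z_j)$ and $R(\xi_j)$ equal $(1+o(1))R(\xi_{r+1})$. Since $\lambda_{j-1}/\omega_j=\lambda_r/\omega$, Lemma \ref{lem:sigma} gives $p_j\asymp1$.

Put $a_{ij}:=\Lambda_i(\xi_j)/\lambda_{j-1}$ for $i<j$. For $j=r+1$, Lemma \ref{lem:sigma} and the choice of $\theta$ give $a_{ij}\ge c$ and $g_j\asymp1$. Let $j\ge r+2$. Then:
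\begin{itemize}
\item $M_{j-1}^{-1}\le a_{j-1,j}\le2M_{j-1}$, by \eqref{chainbox};
\item $a_{ij}\to\infty$ for $r<i<j-1$, because $\Lambda_i\ge\delta_i$;
\item $a_{ij}\to\infty$ for $i\le r$, because $\Lambda_i(\xi_j)\ge c\lambda_r$.
\end{itemize}
Thus $g_j=c_0b_{j-1,j}a_{j-1,j}^{-3/2}+o(1)$. As $b_{j-1,j}>0$, this proves \eqref{Hj} and $g_j\asymp1$. For small $\eps$, the bounds on $p_j$ and $g_j$ involve none of the constants $M_i$ except $M_{j-1}$. We can therefore choose $M_{r+1},\dots,M_m$ successively so that $(2p_j/3g_j)^2\in[2/M_j,M_j/2]$.

For $i<j$ and $j>r$ we have $\delta_j^2=o(\delta_i^2+|\xi_j-\xi_i|^2)$. If $i>r$, this is because $\delta_j=o(\delta_i)$. If $i\le r$, it is because $\delta_i^2+|\xi_j-\xi_i|^2\ge c|\xi_j|^2$. Hence
\[
D_{ij}=(1+o(1))\frac{\Lambda_i(\xi_j)}{\delta_j}=(1+o(1))\frac{a_{ij}}{\sigma_js_j}\to\infty,
\]
and so $\mf z\in\cD_\eta$ with $\eta=o(1)$. The function $a^{-3/2}\log a$ is bounded on $[c,\infty)$. Therefore \eqref{weights} gives
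\[
D_{ij}^{-3/2}\log D_{ij}=w_j\big(a_{ij}^{-3/2}s_j^{3/2}+o(1)\big).
\]
Also $\kappa_j\delta_jR(z_j)=w_j(p_js_j+o(1))$. Substituting in \eqref{Fj}, we obtain $W_j\le Cw_j$ and \eqref{chain}.
\end{proof}

The function $s\mapsto p_js-g_js^{3/2}$ is strictly concave. Its maximum is attained at $s=(2p_j/3g_j)^2$ and equals
\begin{equation}\label{height}
\frac{4p_j^3}{27g_j^2}=\frac{4\kappa_j^3}{27c_0^2}\Big(\frac{\cH_j}{\omega_j}\Big)^3 .
\end{equation}
In particular $\cH_j\asymp\omega_j$.

\subsection{Existence of a critical point}
We split the parameters into two groups:
\[
\mf x:=(t,\xi_{r+1},\dots,\xi_m)\in X,\qquad(y,s):=(y_1,\dots,y_r,s_{r+1},\dots,s_m)\in\cB.
\]
Here $X$ and $\cB$ are the compact sets defined by \eqref{corebox} and \eqref{chainbox}. The set $\cB$ is convex and depends neither on $\mf x$ nor on $\eps$. Since $\lambda$ is smooth and positive, $(\mf x,y,s)$ is a smooth system of coordinates for $\mf z$. We shall maximize $F$ over $\cB$ and then minimize over $X$.

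\begin{lemma}\label{lem:max}
For small $\eps$ and every $\mf x\in X$, the Hessian of $F(\mf x,\cdot)$ is negative definite on $\cB$, and the maximum of $F(\mf x,\cdot)$ is attained in the interior of $\cB$.
\end{lemma}

\begin{proof}
For fixed $\mf x$ we have $\nabla_{y_i}=\delta_i\nabla_{\xi_i}$ and $\pa_{s_j}=\lambda_j\pa_{\delta_j}$. Put $w_j:=w$ for $j\le r$. By Proposition \ref{prop:exp}, every $F_j/w_j$ is bounded in $C^3(\cB)$. By the Arzel\`a--Ascoli theorem, the error in \eqref{core} therefore tends to zero in $C^2$ with respect to $y$. Likewise, the error in \eqref{chain} tends to zero in $C^2$ with respect to $s_j$. Both limits are uniform in the other variables.

The variable $s_j$ occurs only in the terms $F_l$ with $l\ge j$. Using \eqref{weights}, we obtain
\[
\nabla_y^2F=w\big(\nabla_y^2\Gamma+o(1)\big),\qquad\pa_{s_j}^2F=w_j\big(-\tfrac34g_js_j^{-1/2}+o(1)\big).
\]
The mixed derivative in $s_j$ and in a variable of index $i<j$ is $O(w_j)=o(\sqrt{w_iw_j})$. Divide the rows and the columns of index $j$ by $\sqrt{w_j}$. The Hessian then becomes a uniformly negative definite block-diagonal matrix plus $o(1)$, which proves the first claim.

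In the same way,
\[
\nabla_yF=w\big(\nabla_y\Gamma+o(1)\big),\qquad\pa_{s_j}F=w_j\big(p_j-\tfrac32g_js_j^{1/2}+o(1)\big).
\]
Hence $y_i\cdot\nabla_{y_i}F<0$ when $|y_i|=\theta$. By the choice of $M_j$, the derivative $\pa_{s_j}F$ is positive at $s_j=M_j^{-1}$ and negative at $s_j=M_j$. So the maximum is not on $\pa\cB$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm2}]
Let $\tilde F(\mf x):=\max_{\cB}F(\mf x,\cdot)$. This function is continuous, so it has a minimizer $\mf x\in X$. We show that $\mf x$ is an interior point of $X$.

\smallskip\noindent\textbf{Step 1)} By \eqref{core}, \eqref{weights} and Lemma \ref{lem:chain},
\[
\tilde F=S\sum_j\kappa_j+w\big(\Gamma(t,0)+o(1)\big)\qquad\text{uniformly on }X.
\]
Hence $t\to\bar t$ at the minimizer, and the constraints on $t$ are not active. The same expansions show that the maximizing $y$ tends to $0$.

\smallskip\noindent\textbf{Step 2)} Suppose that the constraint on $\xi_j$ is active for some $j>r$. This means that $\bar\cH(\xi_{r+1})=2\omega$ if $j=r+1$, and that $|\xi_j-\xi_{j-1}|=\lambda_{j-1}$ if $j\ge r+2$.

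We build a competitor $\mf x'\in X$. Keep $t$ and the points $\xi_i$ with $r<i<j$. Let $\xi_j'$ be a minimizer of $\bar\cH$ if $j=r+1$, and let $\xi_j':=\xi_{j-1}$ otherwise. Put $\xi'_l:=\xi_j'$ for $l>j$.

Let $(y,s')$ maximize $F(\mf x',\cdot)$. Define $s$ by $s_l:=s_l'$ for $l\ne j$ and $s_j:=(2p_j/3g_j)^2$, where $p_j$ and $g_j$ are computed with $\mf x$, $y$ and the $s_l$, $l<j$. The configurations $(\mf x,y,s)$ and $(\mf x',y,s')$ have the same $z_1,\dots,z_{j-1}$. Hence they have exactly the same $F_1,\dots,F_{j-1}$. In both of them the terms $F_l$ with $l>j$ are $o(w_j)$. Let $\cH_j$ and $\cH_j'$ refer to these two configurations. By \eqref{chain} and \eqref{height},
\[
\tilde F(\mf x)-\tilde F(\mf x')\ge F(\mf x,y,s)-F(\mf x',y,s')\ge w_j\Big(\frac{4\kappa_j^3}{27c_0^2}\cdot\frac{\cH_j^3-(\cH_j')^3}{\omega_j^3}+o(1)\Big).
\]
If $j=r+1$, then \eqref{theta} gives $\cH_j\ge\frac32\omega$ and $\cH_j'\le\frac54\omega$. If $j\ge r+2$, then \eqref{Hj} gives
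\[
\frac{\cH_j}{\cH_j'}=(1+o(1))\big(1+s_{j-1}^{-2}\big)\ge1+M_{j-1}^{-2}+o(1),
\]
and $\cH_j'\asymp\omega_j$. In both cases $\tilde F(\mf x)>\tilde F(\mf x')$ for small $\eps$, a contradiction.

\smallskip\noindent\textbf{Step 3)} By Lemma \ref{lem:max} and the implicit function theorem, the maximizer $(y,s)$ is unique and depends smoothly on $\mf x$. Thus $\nabla\tilde F=\nabla_{\mf x}F$ at the maximizer. At the interior minimum of $\tilde F$, all the partial derivatives of $F$ therefore vanish. Lemma \ref{lem:works} gives a positive solution.

Property (i) follows from \eqref{phibound} and from $\mf z\in\cD_\eta$ with $\eta=o(1)$. Property (ii) follows from \eqref{tower} and Step 1. Property (iii) follows from \eqref{chainbox} and Lemma \ref{lem:chain}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:thm1}

The following lemma is the observation from \cite{GeGy} mentioned in the introduction. We include its short proof.

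\begin{lemma}\label{lem:ramsey}
If $\beta_{ij}=\beta_{ji}\ne0$ for all $i\ne j$, then the components have an admissible ordering.
\end{lemma}

\begin{proof}
We argue by induction, the case of one component being trivial. Suppose that $1,\dots,n$ are ordered as in \eqref{order}, and let $l$ be a new index. If $\beta_{rl}<0$, insert $l$ immediately after $r$. If $\beta_{rl}>0$, insert $l$ immediately before $r$. In the new list at most one consecutive coupling has an undetermined sign. All the couplings before it are negative, and all those after it are positive. The new ordering is admissible whichever sign it has.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm1}]
Lemma \ref{lem:ramsey} and Theorem \ref{thm2} give a positive solution. It satisfies $\|\mu_i^{1/4}u_i-U_{z_i}\|_{L^6}\to0$. Hence $\int u_i^3u_j^3\to0$ for $i\ne j$, while $\int u_i^6$ has a positive limit. So no two components are proportional.

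If all the couplings have the same sign, then all $m!$ orderings are admissible, with $r=m$ or $r=1$. By Theorem \ref{thm2} and Lemma \ref{lem:chain}, in both cases the ratio of each scale to the preceding one tends to zero. Since $u_i$ determines $\delta_i$ up to a factor $1+o(1)$, different orderings give different solutions.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec:thm3}

Let $H\subset H^1_0(\mathcal A)$ be the subspace of radial functions, or of axially symmetric functions, respectively. Its elements depend on one or two variables, so $H$ embeds compactly in $L^s(\mathcal A)$ for every finite $s$. Put $\beta_{ii}:=\mu_i$. For $\mf u\in H^m$ define
\[
Q(\mf u):=\sum_{i,j}\beta_{ij}\int_{\mathcal A}(u_i^+)^3(u_j^+)^3,\qquad N_i(\mf u):=(-\Delta)^{-1}\Big(\sum_j\beta_{ij}(u_j^+)^3(u_i^+)^2\Big).
\]
Then $\nabla Q=6\mf N$ and $\langle\mf N(\mf u),\mf u\rangle=Q(\mf u)$. The map $\mf N$ is compact, and it is Lipschitz on bounded sets. On the unit sphere of $H^m$ we consider the global flow
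\[
\dot{\mf u}=\mf N(\mf u)-Q(\mf u)\mf u,\qquad\text{along which}\quad\frac{d}{d\tau}Q(\mf u)=6\|\dot{\mf u}\|^2 .
\]

Choose nonnegative $e_1,\dots,e_m\in H$ of norm one with disjoint supports. For $s$ in the simplex $\mathcal S:=\{s_i\ge0,\ \sum_is_i=1\}$, let $\mf u(\tau,s)$ be the orbit starting at $(\sqrt{s_i}\,e_i)_i$. We have $Q\ge c>0$ at $\tau=0$, uniformly in $s$, and hence for all $\tau\ge0$. Therefore
\[
\frac12\frac d{d\tau}\|u_i\|^2\le C\|u_i\|^3-c\|u_i\|^2 .
\]
Fix $0<\rho_2<\min\{c/C,m^{-1/2}\}$. Once $\|u_i\|<\rho_2$, this remains true at all later times. Consider the closed sets
\[
\mathcal C_i:=\{s\in\mathcal S:\ \|u_i(\tau,s)\|\ge\rho_2\text{ for all }\tau\ge0\}.
\]
They cover $\mathcal S$, because $\sum_i\|u_i\|^2=1>m\rho_2^2$. Also, $\mathcal C_i$ does not meet $\{s_i=0\}$. So each face of $\mathcal S$ is covered by the sets $\mathcal C_i$ indexed by its vertices. By the Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM}, closed sets with this property have a common point $s$.

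Since $Q$ is bounded on the sphere, $\dot{\mf u}(\tau_n,s)\to0$ along some sequence $\tau_n$. By compactness of $\mf N$ and the bound $Q\ge c$, a subsequence of $\mf u(\tau_n,s)$ converges strongly. Its limit $\mf u$ satisfies $\mf N(\mf u)=Q(\mf u)\mf u$ and $\|u_i\|\ge\rho_2$ for all $i$. Testing with $u_i^-$ gives $u_i\ge0$. Then $Q(\mf u)^{-1/4}\mf u$ solves the system. By elliptic regularity and the strong maximum principle, all its components are positive. \qed

\appendix
\section{}\label{app}

We collect here the estimates on bubbles used above.

\begin{lemma}\label{lemA1}
The following hold, with constants independent of $z$, $z'$ and $\eps$.
\begin{enumerate}
\item[(a)] $\|\G_0(U_z^4f)\|_{\infty,z}\le C\|f\|_{s,z}$ for $7/4\le s\le\infty$. The map $f\mapsto\G_0(U_z^4f)$ is compact from the norm $\|\cdot\|_{2,z}$ to the norm $\|\cdot\|_{\infty,z}$.
\item[(b)] $\|U_zh_z\|_{2,z}\le C\Phi(z)^{7/10}$.
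\item[(c)] $\|\G_0(U_{z'}^3U_z^2)\|_{\infty,z}\le C\Psi(z,z')^{1/7}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\pi_z:\R^3\to S^3$ be the inverse stereographic projection of $(x-\xi)/\delta$. It carries $U_z^6dx$ to a fixed multiple of the volume of $S^3$, and
\[
U_z(x)\,|x-x'|\,U_z(x')=\tfrac{\sqrt3}2|\pi_z(x)-\pi_z(x')|.
\]
So the map $f/U_z\mapsto\G_0(U_z^4f)/U_z$ is the integral operator on $S^3$ whose kernel is a constant times $|\zeta-\zeta'|^{-1}$. As a function of $\zeta'$, this kernel lies in $L^{7/3}$ and depends continuously on $\zeta$ in that space. H\"older's inequality and the Arzel\`a--Ascoli theorem give both claims.

(b) Since $PU_z$ is the orthogonal projection of $U_z$, we have $\int|\nabla(U_z-PU_z)|^2=\Phi$. Sobolev's inequality gives $\int U_z^6h_z^6\le C\Phi^3$. By H\"older's inequality,
\[
\int U_z^6h_z^2\le\Big(\int U_z^6h_z\Big)^{4/5}\Big(\int U_z^6h_z^6\Big)^{1/5}\le C\Phi^{7/5}.
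\]

(c) The function $g:=(U_{z'}/U_z)^3$ satisfies $\int U_z^6g=\Psi$ and $\int U_z^6g^2=\int U_{z'}^6$. Hence $\int U_z^6g^{7/4}\le C\Psi^{1/4}$. Apply (a) with $f=U_zg$ and $s=7/4$.
\end{proof}

\begin{lemma}\label{lemA2}
$\Psi(z,z')$ is a positive continuous function of $D=D(z,z')\ge2$, and
\[
\Psi=\big(12\sqrt3\,\pi+o(1)\big)D^{-3/2}\log D\qquad\text{as }D\to\infty .
\]
\end{lemma}

\begin{proof}
We have $D=2\cosh d$, where $d$ is the hyperbolic distance between $z$ and $z'$ in $\R^4_+$. M\"obius transformations preserve $\Psi$ and act on the parameters of the bubbles as hyperbolic isometries. So we may assume $z=(0,1)$ and $z'=(0,e^{-d})$. With $|x|=e^\tau$,
\[
\Psi=4\pi\alpha^6\int_\R\big(4\cosh\tau\,\cosh(\tau+d)\big)^{-3/2}d\tau .
\]
For $-d<\tau<0$ the integrand equals $e^{-3d/2}(1+e^{2\tau})^{-3/2}(1+e^{-2(\tau+d)})^{-3/2}$. The rest of the line contributes $O(e^{-3d/2})$. Hence $\Psi=4\pi\alpha^6e^{-3d/2}(d+O(1))$.
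\end{proof}

\begin{lemma}\label{lemA3}
There are $A,B>0$, depending only on $\Omega$ and $K$, such that
\[
\Phi(z)=(2+o(1))\,\delta\Big(A+\frac{B\eps}{|z|^2}\Big)\qquad\text{as }|z|+\frac\eps{|z|}\to0 .
\]
If also $|z'|+\eps/|z'|\to0$, then
\begin{equation}\label{hsmall}
\int U_z^3U_{z'}^3h_z=o\big(\Psi(z,z')\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $Y_1$ be the continuous function that is harmonic in $\Omega$ and equals $|x|^{-1}$ outside $\Omega$. It is positive and bounded. Let $Y_2$ be the equilibrium potential of $K$. Thus $Y_2=1$ on $K$, $0<Y_2\le C/|x|$, and $-\Delta Y_2$ is a positive measure on $K$, of mass $4\pi\gamma>0$. The function
\[
k(x):=\alpha\delta^{1/2}\big(Y_1(x)+|z|^{-1}Y_2(x/\eps)\big)
\]
is harmonic in $\Omega_\eps$. Outside $\Omega$, both $k$ and $U_z$ equal $(1+o(1))\alpha\delta^{1/2}|x|^{-1}$. On $\eps K$, both equal $(1+o(1))\alpha\delta^{1/2}|z|^{-1}$. By the maximum principle,
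\begin{equation}\label{UPU}
U_z-PU_z=(1+o(1))\,k\qquad\text{uniformly in }\R^3 .
\end{equation}
The density $U_z^5$ has mass $4\pi\alpha\delta^{1/2}$ and concentrates at $0$. Hence
\[
\int U_z^5Y_1=4\pi\alpha\delta^{1/2}\big(Y_1(0)+o(1)\big).
\]
Moreover, $\int U_z^5Y_2(\cdot/\eps)$ is the integral of $U_z$ against a measure of mass $4\pi\gamma\eps$ supported in $\eps K$. It therefore equals $(1+o(1))4\pi\gamma\eps\,\alpha\delta^{1/2}|z|^{-1}$. This proves the expansion of $\Phi$, with $A=2\pi\sqrt3\,Y_1(0)$ and $B=2\pi\sqrt3\,\gamma$.

Since $\alpha\delta^{1/2}/U_z(x)\le|x|+|z|$, estimate \eqref{UPU} gives
\[
h_z(x)\le C\Big(|x|+|z|+\frac\eps{|x|}+\frac\eps{|z|}\Big).
\]
Fix $\vartheta\in(0,1)$. The region $\eps/\vartheta\le|x|\le\vartheta$ contributes at most $(C\vartheta+o(1))\Psi$ to the integral in \eqref{hsmall}. The regions $|x|>\vartheta$ and $|x|<\eps/\vartheta$ together contribute at most
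\[
C\vartheta^{-3}(\delta\delta')^{3/2}\Big(1+\frac{\eps^3}{|z|^3|z'|^3}\Big).
\]
By Lemma \ref{lemA2}, $\Psi\ge cD^{-3/2}\ge c(\delta\delta')^{3/2}(|z|+|z'|)^{-3}$. So the last expression is at most
\[
C\vartheta^{-3}\Big(|z|+|z'|+\frac\eps{|z|}+\frac\eps{|z'|}\Big)^3\Psi=o(\Psi).
\]
Since $\vartheta$ is arbitrary, \eqref{hsmall} follows.
\end{proof}

\end{document}
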